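# Interaction Corrections to the Conductivity of a Two-Valley Electron System at an Arbitrary Intervalley Scattering Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the interaction correction to the conductivity of a two-valley 2D Fermi liquid with short-range intravalley and intervalley disorder. The result holds to all orders in the Fermi-liquid parameter $F_0^\sigma$, for any ratios of the temperature, the two scattering rates, and the valley and Zeeman splittings. For degenerate valleys it reduces to a single integral of explicit functions, which replaces the empirical crossover function used for Si inversion layers. Intervalley scattering does not drop out at high temperatures: the number of triplet terms in the ballistic slope is $15-16\tau/\tau_v$ rather than 15. For degenerate valleys at zero field, $\tau_v\ge8\tau$ and $-1/2\le F_0^\sigma\le-1/4$, we prove that the conductivity is concave in $\ln T$. It has exactly one maximum if $F_0^\sigma>-0.454$ and none otherwise.

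## I. INTRODUCTION

The low-temperature conductivity of a disordered two-dimensional (2D) electron liquid is shaped by the interference of electron-electron and electron-impurity scattering. Altshuler and Aronov found the resulting logarithmic correction in the diffusive regime $T\tau\ll1$ [1]. Here $\tau$ is the elastic mean free time, and $\hbar=k_B=e=1$. Zala, Narozhny, and Aleiner (ZNA) extended the theory to arbitrary $T\tau$ for short-range disorder [2,3], and Gornyi and Mirlin did so for smooth disorder [4]. In (001) Si inversion layers the two valleys raise the number of triplet terms from 3 to 15 [5]. Vitkalov *et al.* included the valley splitting $\Delta_V$ [6].

Klimov *et al.* [7] compared this theory with measurements down to 30 mK. They found that the "metallic" growth of $\sigma$ on cooling ends in a downturn, which they attributed to valley splitting and intervalley scattering. The ZNA theory contains no intervalley scattering time $\tau_v$. They therefore fitted the downturn with an empirical number of triplet terms varying between 15 and 3, and called for a theory at finite $\tau_v$. The missing effect is not small, since weak-localization measurements give $\tau_v=(3\text{–}12)\tau$ [8].

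It has long been known that valley or spin relaxation opens gaps in the diffusion modes [9,10]. Renormalization group (RG) theories have been built for split valleys [11] and, closest to our subject, for valleys mixed by disorder [12,13]. The latter assume $T\tau\ll1$ and $\tau\ll\tau_v$, and treat separate temperature windows in which each mode is either active or frozen. Later analyses of the ballistic term still choose between 15 and 3 triplets [14]. To our knowledge, the correction has not been calculated for general $T\tau$ and $\tau/\tau_v$.

This paper gives that calculation. It also shows that an assumption of the existing analyses fails: $T\gg\tau_v^{-1}$ is not sufficient for neglecting intervalley scattering. Section II states and derives the general result. Section III evaluates it, locates the maximum of $\sigma(T)$, and discusses Si data. Section IV is a summary.

## II. INTERACTION CORRECTIONS AT A FINITE INTERVALLEY SCATTERING RATE

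### A. Model and general result

Let $\sigma_i$ and $t_i$ be the spin and valley Pauli matrices, with $t_z=\pm1$ labeling the valleys. The disorder consists of independent weak white-noise potentials coupled to $1$, $t_x$ and $t_y$, as in Ref. [8]. Scattering and precession act on a $4\times4$ matrix $X$ as

$$
WX=\Big(\frac1\tau-\frac1{\tau_v}\Big)X+\frac{t_xXt_x+t_yXt_y}{2\tau_v},\qquad
\hat hX=\tfrac12\,[E_Z\sigma_z+\Delta_Vt_x,\,X]. \tag{1}
$$

The rates and splittings are those of the quasiparticles. In particular, $E_Z$ contains the renormalized $g$-factor. The Drude conductivity is $\sigma_D=\nu v^2\tau/2$, where $\nu$ is the total density of states and $v$ is the Fermi velocity.

The 16 products $X_j$ of spin and valley Pauli matrices define the channels. They satisfy $WX_j=w_jX_j$ with $w_j=1/\tau-\Gamma_j$. The relaxation rates are $\Gamma_j=0,\ 1/\tau_v,\ 1/\tau_v,\ 2/\tau_v$ for the valley factors $1,t_x,t_y,t_z$.

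We treat the interaction as ZNA do. The 15 triplet channels share one parameter $F\equiv F_0^\sigma\in(-1,0)$, and the singlet channel is in the unitary limit. Let $\hat f$ equal 1 in the singlet channel and $f=F/(1+F)$ in the others. We work to leading order in $1/E_F\tau$ and $T/E_F$, with $T$ and the splittings much smaller than $(1+F)^2E_F$. Weak localization, which is additive [8], and the Cooper channel are omitted.

Up to a temperature-independent constant, the correction is

$$
\Delta\sigma_{ee}=-\frac1{8\pi^2}\,\mathrm{Im}\!\int_{-\infty}^{\infty}\! d\omega\,\mathcal N'(\omega)\,\Phi(-i\omega),\qquad
\Phi(s)=\tau\!\int_0^\infty\! u\,du\;\mathrm{Tr}\,(BV), \tag{2}
$$

where $\mathcal N=\omega\coth(\omega/2T)$, $u=vq$, and the trace runs over the channels. The operators are

$$
a=s+\frac1\tau+i\hat h,\quad S=\sqrt{a^2+u^2},\quad b=\frac{u}{S+a},\quad P=(S-W)^{-1},\quad V=(\hat f^{-1}-sP)^{-1}, \tag{3}
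$$

$$
\begin{aligned}
B={}&\frac1\tau\big(\tau bS^{-1}+uPS^{-2}\big)(W+WPW)\big(\tau bS^{-1}+uS^{-2}P\big)+\tau P(W+bWb)P\\
&+\tau(P-S^{-1})-PaS^{-2}-aS^{-2}P-\frac1{2\tau}P(2a^2-u^2)S^{-3}P .
\end{aligned}\tag{4}
$$

The logarithmic divergence of $\Phi$ at large $u$ is a real constant and drops out of Eq. (2).

The order of the factors matters, because $W$ and $\hat h$ do not commute when $\Delta_V\neq0$. The trace splits into eight scalar channels and four $2\times2$ blocks with valley factors $t_y\pm it_z$. In each block $\hat h$ is diagonal, while $W$ has diagonal elements $1/\tau-3/2\tau_v$ and off-diagonal elements $1/2\tau_v$.

### B. Derivation

We use the quasiclassical Keldysh method of Ref. [2], keeping the order of all matrices. The current is extracted from the balance of forces.

The interaction is decoupled by a matrix field $\check\phi=\phi_c+\phi_q\check\kappa$, where $\check\kappa$ is the first Pauli matrix in Keldysh space. Its components along $X_j$ have the averages

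$$
\overline{\phi_c^j(\omega,\mathbf q)\,\phi_q^l(-\omega,-\mathbf q)}=\frac{i}{2\nu}V_{jl},\qquad \overline{\phi_q\phi_q}=0 .
$$

The form of $V$ is verified below. In an electric field $\mathcal E$ along $x$, the Green function obeys $\check g^2=1$ and

$$
(\partial_t+v\mathbf n\!\cdot\!\nabla+i\hat h+v\mathcal Ec\,\partial_\epsilon)\check g+i[\check\phi,\check g]+\tfrac12[W\langle\check g\rangle,\check g]=0 . \tag{5}
$$

Here $c=n_x$, the brackets $\langle\cdot\rangle$ average over the direction $\mathbf n$, and products include convolution in energy. The current is $j=-(\nu v/16)\int d\epsilon\,\mathrm{tr}\langle c\,\overline{g^K}\rangle$.

**First order in $\phi$.** The zeroth-order solution, and the general variation compatible with $\check g^2=1$, are

$$
\check g_0=\begin{pmatrix}1&2\mathcal F\\0&-1\end{pmatrix},\qquad
\delta\check g=\begin{pmatrix}-\mathcal FZ&K\\Z&Z\mathcal F\end{pmatrix}. \tag{6}
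$$

Here $\mathcal F=\mathcal F_0+\mathcal F_1$, with $\mathcal F_0=\tanh(\epsilon/2T)$ and $\mathcal F_1=-\tau v\mathcal Ec\,\mathcal F_0'$. Both are proportional to the unit matrix.

Put $s=-i\omega$ and $\mathcal D=(a+iv\mathbf n\cdot\mathbf q-W\langle\cdot\rangle)^{-1}$. For a function of energy, write $A^\pm=A(\epsilon+\omega/2)\pm A(\epsilon-\omega/2)$. The upper-right component of Eq. (5) is

$$
\mathcal D^{-1}K=2i\mathcal F^-\phi_c-v\mathcal Ec\,\partial_\epsilon K+\dots,
$$

where the omitted terms are proportional to $\phi_q$ and even in $\mathcal F$. The lower-left component at $(-\omega,-\mathbf q)$ is $(\mathcal D^T)^{-1}Z=2i\phi_q$, with transposition defined by the form $\langle\mathrm{tr}\,XX'\rangle$. To first order in $\mathcal E$,

$$
\begin{gathered}
Z=2iz,\qquad K=2i\big[\mathcal F_0^-k-v\mathcal E(\partial_\epsilon\mathcal F_0^-)k_1\big]+O(\phi_q),\\
z=\mathcal D^T\phi_q,\qquad k=\mathcal D\phi_c,\qquad k_1=\mathcal D\,c\,(\tau\phi_c+k).
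\end{gathered}\tag{7}
$$

We have $\int\mathcal F_0^-d\epsilon=2\omega$ and $\langle k\rangle=P\phi_c$, and the $k_1$ term integrates to zero over $\epsilon$. The polarization operator, including its static part, is therefore $\nu(1-sP)$ and does not depend on $\mathcal E$. Summing the interaction $F/\nu$ with this operator gives the $V$ of Eq. (3).

**Balance of forces.** Multiply Eq. (5) by $c\check\kappa$, take the full trace, integrate over $\epsilon$, and average over $\mathbf n$ and $\phi$.

- The space and time derivatives and the commutator $\hat h$ drop out.
- The electric term is fixed by the limits of $\check g$ at $\epsilon\to\pm\infty$ and receives no correction.
- Since $\check\kappa$ commutes with $\check\phi$, the term $[\check\phi,\delta\check g]$ gives the difference of two integrals shifted in $\epsilon$. It vanishes because the integrands $K+Z$ and $[Z,\mathcal F]$ have equal limits at $\epsilon\to\pm\infty$.

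Hence the second-order part of the collision term must vanish. Under the trace,

$$
\mathrm{Tr}\,\check\kappa[\check A,\check C]=\mathrm{tr}\big[(A^R-A^A)(C^K-C^Z)-(A^K-A^Z)(C^R-C^A)\big],
$$

where $Z$ labels the lower-left component. For the averaged second-order term $\check g_2$, causality gives $g_2^Z=0$, and $\check g^2=1$ gives $g_2^R-g_2^A=-\frac12\overline{(KZ+ZK)}$. With $J=\int d\epsilon\,\mathrm{tr}\langle c\,g_2^K\rangle$, we obtain

$$
\frac{2J}\tau=\int\! d\epsilon\;\mathrm{tr}\,\overline{\Big[\frac{\langle KZ\rangle\langle c\mathcal F_1^+\rangle-\langle cKZ\rangle\mathcal F_0^+}{\tau}+\langle cK\rangle\,W\langle Z\mathcal F^+\rangle-\langle cZ\mathcal F^+\rangle\,W\langle K\rangle\Big]} . \tag{8}
$$

Integration with $d\omega\,d^2q/(2\pi)^3$ is implied.

Every term contains $Z\propto\phi_q$. Thus the $O(\phi_q)$ part of $K$ does not contribute, and the correlator $\overline{\phi_c\phi_c}$ is not needed. A uniform mean value of $\phi$ only shifts the splittings, on which $\sigma_D$ does not depend. Equation (8) is therefore the complete correction at this order.

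**Integration.** The energy integrals are

$$
\int\mathcal F_0^-\mathcal F_0^+\,d\epsilon=0,\qquad
\int\mathcal F_0^-\,\partial_\epsilon\mathcal F_0^+\,d\epsilon=-\int\mathcal F_0^+\,\partial_\epsilon\mathcal F_0^-\,d\epsilon=4\mathcal N'(\omega).
$$

Inserting Eq. (7) into Eq. (8) gives $2J/\tau=16v\mathcal E\,\mathcal N'\,\mathrm{tr}\,\overline\Xi$, where

$$
\Xi=\tfrac12\langle zk\rangle+\tfrac1\tau\langle zck_1\rangle-\langle z\rangle W\langle ck_1\rangle+\langle cz\rangle W\langle k_1\rangle+\tau\langle cz\rangle W\langle ck\rangle-\tau\langle c^2z\rangle W\langle k\rangle . \tag{9}
$$

Define $G=(a+iu\cos\theta)^{-1}$, where $\theta$ is the angle between $\mathbf n$ and $\mathbf q$. Let $\Lambda=SP$, $\tilde\Lambda=PS$ and $L=W+WPW$. Then

$$
k=G\Lambda\phi_c,\qquad z^T=\phi_q^T\tilde\Lambda G,\qquad \mathcal DU=G(U+L\langle GU\rangle)\ \text{ for any } U.
$$

The required angular averages are

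$$
\begin{gathered}
\langle G\rangle=\frac1S,\qquad G_2=\langle G^2\rangle=\frac a{S^3},\qquad G_3=\langle G^3\rangle=\frac{2a^2-u^2}{2S^5},\\
A_1=\langle G\cos\theta\rangle=-\frac{ib}S,\qquad A_2=\langle G^2\cos\theta\rangle=-\frac{iu}{S^3}.
\end{gathered}
$$

Averaging over the direction of $\mathbf q$ replaces $c^2$ by $1/2$. It replaces two factors $c$ in different brackets by $\frac12\cos\theta\cos\theta'$. With $Q=\tau A_1+A_2\Lambda$, the six terms of $2\Xi$ become, in order,

$$
\begin{aligned}
&\tilde\Lambda G_2\Lambda+\tilde\Lambda\Big(G_2+\frac{G_3\Lambda+A_2LQ}{\tau}\Big)-(\tilde\Lambda-1)\Big(\frac\tau S+G_2\Lambda+A_1LQ\Big)\\
&+\tilde\Lambda A_1LQ+\tau\tilde\Lambda A_1WA_1\Lambda-\tau PWP ,
\end{aligned}\tag{10}
$$

placed between $\phi_q^T$ and $\phi_c$. This sum is $-B$ of Eq. (4). Since $\mathrm{tr}\,X_jX_l=4\delta_{jl}$, we find $\mathrm{tr}\,\overline\Xi=-(i/\nu)\,\mathrm{Tr}(BV)$. The correction to the current, $-\nu vJ/16$, then gives Eq. (2).

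## III. ANALYSIS OF THE TEMPERATURE AND FIELD DEPENDENCES

### A. Degenerate valleys at arbitrary $T\tau$

In this subsection $\tau=1$. At $\Delta_V=0$, each channel can be chosen with a definite $w=1-\Gamma$ and a definite eigenvalue $E=0,\pm E_Z$ of $\hat h$. Equation (4) becomes

$$
B=\frac{wu^2}{S^3(S-w)^3}+\frac1{(S-w)^2}\Big[\frac{3u^2}{2S^3}+\frac{2(S-a)}S+\frac{w(2S-w)(S-a)}{S(S+a)}-2\Gamma-\frac{\Gamma^2}S\Big]. \tag{11}
$$

At $\Gamma=0$ this is exactly the ZNA form factor, Eq. (2b) of Ref. [3]. At $\Gamma\ne0$ it cannot be obtained from that form factor by a shift of frequency.

Using $u^2=S^2-a^2$, define the rational function $R(S)=S(S-w)B$. The channel contributes

$$
\Phi_j(s)=f\int_a^\infty\frac{R(S)\,dS}{S-w-fs}. \tag{12}
$$

For $\tau_v>2\tau$, so that all $w>0$, the remaining integrations reduce to one:

$$
T\frac{d\Delta\sigma_{ee}}{dT}=\frac1{4\pi^2}\sum_j\int\rho_j(\mu)\,Y\Big(\frac\mu{2\pi T}\Big)d\mu . \tag{13}
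$$

The kernel is expressed through the digamma function $\psi$:

$$
Y(x)=1-2x\psi'(1+x)-x^2\psi''(1+x)=\int_0^\infty p(y)e^{-2xy}dy,\qquad p(y)=-\frac d{dy}\frac{y^2}{\sinh^2y}. \tag{14}
$$

It decreases from $1-\pi^2x/3$ at small $x$ to $1/6x^2$ at large $x$.

To write $\rho_j$, put $\zeta=iE$, $a=1+\zeta-\mu$ and $S=w-f\mu$. The path in Eq. (13) consists of three straight segments:

$$
\rho=\begin{cases}
fR(S), & \mu:\ (1+F)(\Gamma+\zeta)\to\Gamma+\zeta,\\[4pt]
f\Big[4w+\dfrac{a^2(w-S)}{2w^2S^2}-\dfrac{2aw(2a+w)}{(a+w)(a+S)}\Big], & \mu:\ \Gamma+\zeta\to1+\zeta,\\[8pt]
4wf, & \mu:\ 1+\zeta\to\infty+\zeta.
\end{cases}\tag{15}
$$

If $\Gamma=E=0$, the first segment is replaced by a weight $2\lambda_0$ at $\mu=0$, where $\lambda_0=1-\ln(1+F)/F$. For the singlet, $f=w=1$ and this weight is 2.

To derive Eq. (15), first take $\zeta$ real and positive. The integrand of Eq. (12) has poles at $S=w+fs$, $w$, $0$ and $-a$. They reach the ray $S>a$ only for real $s=-\mu$, and all approach it from the same side. The first reaches it for $\mu>(1+F)(\Gamma+\zeta)$, the second for $\mu>\Gamma+\zeta$, and the last two for $\mu>1+\zeta$.

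The function $\Phi_j$ is at most logarithmic at these thresholds and at infinity. Hence $\Phi_j=\int\rho\,d\mu/(s+\mu)$, up to one real subtraction, where $\rho$ is the sum of the residues on the ray. The first pole alone gives $fR(w-f\mu)$. All four give $fR(\infty)=4wf$. The middle line follows by subtracting the residues at $0$ and $-a$, where the principal parts of $R$ are the two fractions displayed.

For $\mathrm{Re}\,\zeta\ge0$ and $\Gamma+\zeta\neq0$, no pole of $\rho$ lies on its segment, so the representation continues analytically to $\zeta=iE$. At $\zeta=0$ and $\Gamma\to0$, the first line tends to $2[\mu-(1+F)\Gamma]/F\mu^2$, whose integral is $2\lambda_0$. For the singlet, Eq. (12) has the pole $2/s$.

Finally, write $1/(s+\mu)=\int_0^\infty e^{-(s+\mu)t}dt$ and pass to the time representation, as in Ref. [4]:

$$
\int d\omega\,\mathcal N'\sin\omega t=\frac2t\Big(\frac{\pi Tt}{\sinh\pi Tt}\Big)^2 .
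$$

Applying $T\partial_T$ gives Eqs. (13) and (14).

At $\Gamma=E=0$ the known crossover is recovered. The value $\rho(0^+)=5f/2$ gives the ZNA factor $1-\frac38$. The derivative $\rho'(0^+)=\frac f4[3+1/(1+F)]$ gives the $T\tau\ln T\tau$ term of their triplet crossover function [2].

### B. Ballistic regime

Here $\Delta_V$ is arbitrary. For $T\tau\gg1$ at fixed $\tau W$, we have $P\to S^{-1}$ and

$$
B\to2\tau S^{-1}(W+bWb)S^{-1}-2aS^{-3}.
$$

All factors of $BV$ other than the single $W$ now commute with $\hat h$. Only the diagonal elements $w_j$ of $W$ in an eigenbasis of $\hat h$ enter the trace:

$$
\Phi_j=\tau f_j\int_a^\infty\Big[\frac{4\tau w_j}{S+a}-\frac{2a}{S^2}\Big]\frac{S\,dS}{S-f_js},\qquad a=s+iE_j . \tag{16}
$$

If $E_j=0$, rescaling $S$ by $s$ gives $\Phi_j=-4\tau^2w_jf_j\ln s+\text{const}$. By Eq. (2), the channel contributes $\tau^2w_jf_jT/\pi$. If $|E_j|\gg T$, the function $\Phi_j$ is analytic near $s=0$ and produces no linear term. Therefore

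$$
\frac{d\Delta\sigma_{ee}}{dT}=\frac\tau\pi\Big[1+N_t\frac F{1+F}\Big], \tag{17}
$$

where $N_t$ is the sum of $\tau w_j$ over the triplet channels with $|E_j|\ll T$. With $\eta=\tau/\tau_v$,

$$
N_t=\begin{cases}
15-16\eta, & E_Z,\ \Delta_V\ll T,\\
7-8\eta, & \Delta_V\ll T\ll E_Z,\\
7-4\eta, & E_Z\ll T\ll\Delta_V,\\
3-2\eta, & T\ll E_Z,\ \Delta_V,\ |E_Z-\Delta_V|.
\end{cases}\tag{18}
$$

The departures from 15, 7 and 3 do not decay as $T\tau_v\to\infty$. The reason is that the ballistic correction comes from scattering on a single impurity and its Friedel oscillation. A valley-mixing impurity has a traceless matrix and induces no oscillation of the total density. It therefore has an exchange potential but no Hartree potential. Such impurities supply a fraction $\eta$ of all collisions at any temperature. A related sensitivity to impurity symmetry was found in graphene by Cheianov and Fal'ko [15].

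### C. Magnetoconductivity in an in-plane field

At $\Delta_V=0$, the field-dependent part of $\Phi$, summed over $\pm E_Z$, decays as $s^{-2}$. The magnetoconductivity is thus independent of the cutoff and vanishes as $T\to\infty$. It follows for any $T\tau$ by integrating Eq. (13) over $T$.

For example, take the ballistic regime with $E_Z\ll T$. On the first segment put $\mu=\kappa\zeta$. Equation (16) gives

$$
\frac{\rho}{\tau}=\frac{2(1-\kappa)}\kappa-\frac{4\tau wf^2\kappa}{1-(1+f)\kappa},
$$

and the second segment is negligible. Expanding $Y$ to first order and summing the four pairs $\pm E_Z$, we find

$$
\sigma(B_\parallel)-\sigma(0)=\frac{E_Z^2\tau}{3\pi T}\Big\{(1-\eta)\Big[2f+4f^2\!\int_{1+F}^1\frac{\kappa^2d\kappa}{1-(1+f)\kappa}\Big]-F^2\Big\}. \tag{19}
$$

At $\eta=0$ this is four times the weak-field limit of Eq. (12) of Ref. [3]. The last term is independent of $\eta$, so intervalley scattering does more than rescale the number of channels.

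### D. Diffusive regime with valley splitting

Let $T$, $\tau_v^{-1}$, $\Delta_V$ and $E_Z$ all be much smaller than $1/\tau$. Put $x=u^2\tau/2$ and $M=1/\tau-W+i\hat h$. Then $P\simeq(s+x+M)^{-1}$ and $B\simeq2xP^3$, so the trace is a sum over the eigenvalues $\mu_j$ of $M$. A Feynman parameter $\alpha$ gives, for each triplet,

$$
\Phi_j=\int_0^\infty\!\frac{2Fx\,dx}{(s+x+\mu_j)^2[s+(1+F)(x+\mu_j)]}=\int_0^1\!\frac{2F(1-\alpha)\,d\alpha}{(1+\alpha F)^2[s+(1+\alpha F)\mu_j]} .
$$

Consequently,

$$
T\frac{d\Delta\sigma_{ee}}{dT}=\frac1{2\pi^2}\Big[1+\sum_{\rm triplets}\lambda\Big(\frac{\mu_j}{2\pi T}\Big)\Big],\qquad
\lambda(x)=F\!\int_0^1\!\frac{(1-\alpha)\,Y\big((1+\alpha F)x\big)}{(1+\alpha F)^2}\,d\alpha, \tag{20}
$$

with $\lambda(0)=\lambda_0$. The valley eigenvalues are

$$
0,\qquad\frac1{\tau_v},\qquad\frac3{2\tau_v}\pm\sqrt{\frac1{4\tau_v^2}-\Delta_V^2}. \tag{21}
$$

Each is shifted by $0,\ 0,\ \pm iE_Z$, and one zero belongs to the singlet.

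The effective number of triplets in this regime is $\sum_j\lambda(\mu_j/2\pi T)/\lambda_0$. Since $\sum_j\mu_j=16/\tau_v$, its high-temperature expansion begins with

$$
15-\frac{8\pi}{3T\tau_v}\,\frac{(1+F)\ln(1+F)-F}{F-\ln(1+F)} . \tag{22}
$$

The last fraction tends to 1 as $F\to0$. The splittings enter only at order $T^{-2}$, so scattering controls the onset of the crossover.

### E. The maximum of $\sigma(T)$

Let $\Delta_V=E_Z=0$, $8\tau\le\tau_v<\infty$ and $-\frac12\le F\le-\frac14$. We show that *$T\,d\Delta\sigma_{ee}/dT$ strictly decreases with $T$ at all $T\tau$.* By Eqs. (13) and (17), it starts at $(1+3\lambda_0)/2\pi^2$ and tends to $-\infty$. Therefore

$$
T\frac{d\Delta\sigma_{ee}}{dT}<\frac{1+3\lambda_0}{2\pi^2}\qquad\text{for all }T>0. \tag{23}
$$

The right side vanishes at $F_c\approx-0.454$, the familiar single-valley threshold. *There is exactly one maximum for $F>F_c$ and none for $F\le F_c$.*

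For the proof set $\tau=1$, so that $\Gamma_j\le\frac14$ and $\frac13\le|f|\le1$. We need $\sum_j\int\rho_jY_1\,d\mu<0$, where $Y_1=-xY'>0$. The weights at $\mu=0$ do not contribute.

First, $x^2Y_1$ increases with $x$. Indeed, Eq. (14) gives

$$
x^2Y_1=\frac14\int_0^\infty t^2e^{-t}\,\frac{p(y)}y\Big|_{y=t/2x}dt .
$$

The ratio $p(y)/y$ decreases because $y^2/\sinh^2y=\prod_n(1+y^2/\pi^2n^2)^{-2}$ is convex in $y^2$. Below we write $d=|f|\mu$ and $a=1-\mu$.

**(i) The four conserved channels.** For $\mu>1$ their total density is $4(1+3f)\le0$. For $\mu<1$, the singlet has $\rho_C=2+\mu/2+1/(1+a)$. Each triplet has $\rho=fr(d)$, with

$$
r(d)=4-\frac{a^2d}{2(1+d)^2}-\frac{2a(2a+1)}{(a+1)(a+1+d)} .
$$

Using $2(2a+1)\ge\frac32(a+1)^2$ and $a+1+d\le2(1+d)$, we get

$$
r(d)-r(0)\ge d\Big[\frac{3a}{4(1+d)}-\frac{a^2}{2(1+d)^2}\Big]\ge0 .
$$

Also

$$
r(0)-\rho_C=\frac{(1-a)(1+2a-a^2)}{2(1+a)^2}\ge0 .
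$$

Hence $\rho_C+3fr\le(1+3f)\rho_C\le0$.

**(ii) Relaxing channels, $\mu>\Gamma$.** On the second segment, $0<a<w$ and $S=w+d$. The two fractions in Eq. (15) are at most $1/8w$ and $3w/2$ in magnitude. Thus $\rho/f\ge5w/2-1/8w>0$. The same sign holds on the third segment, so $\rho<0$ on both.

**(iii) Relaxing channels, $(1+F)\Gamma<\mu<\Gamma$.** Here $\rho$ is not of one sign. We have $w\le a\le S\le1$ and $\mu\rho=-S(S-w)^2B$. Dropping three non-positive terms that come from Eq. (11) gives

$$
\mu\rho\le\Gamma(2+\Gamma)-w(1+w)\,\vartheta\equiv\chi(\mu),\qquad
\vartheta=\frac{S-a}d=\frac{1-(1+F)\Gamma/\mu}{|F|}.
$$

With respect to the measure $d\mu/\mu^3$ on this interval, the mean of $\vartheta$ is $(3+2F)/[3(2+F)]\ge\frac49$. For $\Gamma\le\frac14$, the mean of $\chi$ is therefore at most $\frac9{16}-\frac7{12}<0$.

Since $\chi$ decreases and $\mu^2Y_1$ increases, Chebyshev's integral inequality gives

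$$
\int\rho Y_1\,d\mu\le\int\chi\cdot\mu^2Y_1\,\frac{d\mu}{\mu^3}<0 .
$$

Steps (i)–(iii) complete the proof.

The maximum can also be located for any $\Delta_V$ when $\tau\ll\tau_v$, $\Delta_V\tau\ll1$, $E_Z=0$, and $F$ is slightly above $F_c$. Inserting $\lambda(x)\simeq F(3+2F)/[36(1+F)^2x^2]$ for the relaxing channels in Eq. (20) gives

$$
T_{\max}\tau_v\simeq\frac{3(1+F)}\pi\sqrt{\frac{1+3\lambda_0}{C\,|F|\,(3+2F)}},\qquad
C=4+\frac{4(5-2\Delta_V^2\tau_v^2)}{(2+\Delta_V^2\tau_v^2)^2}. \tag{24}
$$

Because $32/9\le C\le9$, valley splitting raises $T_{\max}$ by a factor of at most 1.6.

### F. Consequences for Si inversion layers

**The value of $F_0^\sigma$.** Fitting a ballistic slope with 15 triplets underestimates $|f|$ by the factor $1-16\eta/15$. For $\eta\approx0.1$, as in Ref. [7], apparent values $F=-0.30$ and $-0.40$ correspond to $-0.32$ and $-0.43$. For $\eta=1/3$, the upper end of the range in Ref. [8], $N_t$ is below 10. Data taken at $T\tau\lesssim1$ require Eq. (2) or Eq. (13) instead of these limiting values.

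**The empirical crossover.** In Ref. [7], the whole triplet correction $\delta\sigma_T$ is multiplied by a temperature-dependent number $N_{\rm triplet}$. The slope then contains $\delta\sigma_T\,dN_{\rm triplet}/dT$, which depends on the arbitrary additive constant in $\delta\sigma_T$. In Eqs. (13) and (20), the crossover function multiplies the slope instead. A relaxing channel stops growing on cooling but keeps the contribution it has already made.

**The downturn.** For degenerate valleys and $F=-0.40$, Eq. (23) limits the downturn to $0.054\,e^2/h$ per $e$-fold of temperature. With $\tau_v^{-1}=0.36$ K and $\Delta_V=0.4$ K from Ref. [7], Eq. (24) gives the estimate $T_{\max}\approx40$ mK at this $F$. This is an order of magnitude below $\tau_v^{-1}$. A maximum at several tenths of a kelvin at such a coupling would point to an additional mechanism. We have not refitted the measured curves.

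## IV. CONCLUSION

Equations (2)–(4) extend the theory of interaction corrections to a finite intervalley scattering rate, throughout the diffusive and ballistic regimes and in the presence of valley and Zeeman splittings. They contain no parameters beyond $F_0^\sigma$, $\tau$, $\tau_v$ and the splittings, all of which can be measured independently. For degenerate valleys the complete crossover is given by Eqs. (13)–(15). Intervalley scattering changes the ballistic slope however large $T\tau_v$ is. In the parameter range of Sec. III E, the downturn is unique when it exists, and its steepness is bounded.

The calculation is of first order in the inverse conductance and uses a single triplet parameter. It does not include the RG flow of that parameter, which matters near the metal-insulator transition.
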